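\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,txfonts,enumerate}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\nr}[1]{[\![#1]\!]}
\newcommand{\one}{\mathbf 1}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\cN}{\mathcal N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{\bf\Large Matrix-Weighted Besov-Type and Triebel--Lizorkin-Type Spaces:
Affine Doubling and the Exact Class of Weights for the $\varphi$-Transform Characterization
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 47A56, 42B25, 42B35.\endgraf
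{\it Key words and phrases.} matrix weight, affine doubling, Besov-type space,
Triebel--Lizorkin-type space, Plancherel--P\'olya inequality, $\varphi$-transform.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, and $q\in(0,\infty]$.
The $\varphi$-transform characterization of the matrix-weighted spaces
$\dot B^{s,\tau}_{p,q}(W)$ and $\dot F^{s,\tau}_{p,q}(W)$ is known for $W\in A_p$ and, more
generally, for $W\in A_{p,\infty}$. We determine all the matrix weights for which it holds.
For Besov-type spaces, the necessary and sufficient condition is a doubling condition tested on
affine functions instead of constant vectors. For Triebel--Lizorkin-type spaces, it is the
vector-valued form of the same condition. The two conditions are equivalent precisely when $q=p$,
or $\tau>1/p$, or the weights are scalar. We also determine the weights for which, in addition,
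the Triebel--Lizorkin spaces can be described by reducing operators.
All these classes are strictly larger than $A_{p,\infty}$ for matrices of size at least two.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\varphi$-transform of Frazier and Jawerth \cite{fj90} turns questions about a function space
into questions about a sequence space. Its matrix-weighted theory rests on the matrix $A_p$
condition of Nazarov, Treil, and Volberg \cite{nt96,tv97,v97}. For $W\in A_p$, the
$\varphi$-transform characterization was proved for Besov spaces by Roudenko \cite{ro03} and by
Frazier and Roudenko \cite{fr04}, and for Triebel--Lizorkin spaces by Frazier and Roudenko \cite{fr21}.
Bu, Hyt\"onen, Yang, and Yuan \cite[Theorem 3.29]{bhyy} proved it for the whole scale
$\dot A^{s,\tau}_{p,q}(W)$, $A\in\{B,F\}$, whose unweighted version is due to Yang and Yuan \cite{yy10}.

The hypothesis was later relaxed to Volberg's condition $W\in A_{p,\infty}$. This was done in
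\cite{bhyyB} for inhomogeneous spaces, in \cite{byyz} for homogeneous spaces, and in \cite{bfxyy}
for anisotropic Besov spaces. For scalar weights, doubling is enough; see Bownik \cite{b07}.
For matrix weights, doubling is enough in Besov spaces when the weight is diagonal or its doubling
exponent is less than $p$ \cite{ro03}. It is not enough in general, by an example of Nazarov in
\cite[Theorem 7.1]{fr04}. Bu, Feng, Xue, Yang, and Yuan \cite{bfxyy} recently raised the question
of whether $A_{p,\infty}$ is necessary. They showed that it cannot be replaced by $A_{u,\infty}$ for
any $u>p$. As far as we know, no necessary and sufficient condition has been found, even for Besov spaces.

The goal of this article is to give one. We call $W$ \emph{affine doubling} of order $p$, and write
$W\in\AD_p$, if
\begin{equation}\label{ADp}
\int_{3Q}\sup_{y\in Q}\left|W^{\frac1p}(x)L(y)\right|^p\,dx
\le C\int_Q\left|W^{\frac1p}(x)L(x)\right|^p\,dx
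\end{equation}
for all dyadic cubes $Q$ and all affine maps $L:\mathbb R^n\to\mathbb C^m$.
For constant $L$, this is the usual doubling condition. We prove the following.
\begin{enumerate}[(i)]
\item The $\varphi$-transform characterization of $\dot B^{s,\tau}_{p,q}(W)$ holds if and only if
$W\in\AD_p$. That of $\dot F^{s,\tau}_{p,q}(W)$ holds if and only if $W$ satisfies the
vector-valued form \eqref{AD} of \eqref{ADp}. This is true for all parameters and all matrix
weights. If the characterization holds for one pair $(\varphi,\psi)$, then it holds for every pair
(Theorem \ref{main}).
\item For Triebel--Lizorkin-type spaces, the vector-valued form is equivalent to \eqref{ADp} if
$q=p$, or $\tau>1/p$, or $m=1$. In every other case it is strictly stronger
(Corollary \ref{onecube}).
\item The identification with the averaging spaces in \cite[Theorems 3.9 and 3.27]{bhyy} holds
together with the $\varphi$-transform characterization, for all parameters at once, if and only if
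$W\in\AD_p$ and $W$ satisfies the Carleson-type condition \eqref{Cinf}. For $m\geq2$ this class is strictly larger than
$A_{p,\infty}$ (Corollary \ref{allq}). The exact condition for each fixed $q$ is in Theorem \ref{aver}.
\end{enumerate}
In the exceptional range of (ii), our criterion is an inequality for families of cubes.
We do not know whether it can be reduced to a testing condition, except in the situation of (iii).

The earlier proofs for $A_p$ and $A_{p,\infty}$ weights pass through reducing operators. That route is
not available here, because the weighted and the averaging Triebel--Lizorkin norms may be inequivalent.
Instead we prove a Plancherel--P\'olya inequality directly. Doubling alone controls the samples of a
band-limited function by finitely many of its derivatives. Affine doubling gives an inequality of
Landau--Kolmogorov type, which removes these derivatives one at a time.

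Several ideas come from earlier work. Passing to small subcubes and absorbing a Taylor remainder is a device of
\cite{fj90,ro03}; compare also Mastroianni and Totik \cite{mt00}. The proof of necessity develops
the mechanism of the counterexamples in \cite{fr04,bfxyy}, where a smooth function stays near the
kernel of $W$. Our examples use $4$-adic martingales that are frozen on the outer children, as in
Kahane \cite{k69}. The degenerating matrix martingale of Nazarov, Petermichl, \v Skreb, and Treil
\cite{npst} also motivated them.

Section \ref{s2} introduces affine doubling and constructs the examples. Section \ref{s3} proves the
characterization of the weights. Section \ref{s4} treats the averaging spaces.

We close with notation. Let $\sQ_j$ be the set of cubes $Q=2^{-j}(k+[0,1)^n)$, $k\in\mathbb Z^n$, and
$\sQ:=\bigcup_{j\in\mathbb Z}\sQ_j$. For such a cube, $j_Q:=j$, $x_Q:=2^{-j}k$, $\ell(Q):=2^{-j}$,
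$c_Q$ is its center, $3Q$ its concentric triple, $Q^{(\nu)}$ its $\nu$th dyadic ancestor, and
$\omega_Q(x):=1+|x-x_Q|/\ell(Q)$. Standard basis vectors are denoted by $e_i$.
We use $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$ and call the support of $\widehat f$ the
\emph{spectrum} of $f$. Constants in $\lesssim$ and $\sim$ may depend on $W$, on the parameters of the
spaces, and on fixed Schwartz functions. They do not depend on cubes, test sequences, or the integer $\nu$.

\section{Affine Doubling Matrix Weights}\label{s2}

Throughout, $p\in(0,\infty)$, $q\in(0,\infty]$, $\tau\in[0,\infty)$, and $r:=\min\{1,p,q\}$.
A \emph{matrix weight} $W$ is a locally integrable $m\times m$ matrix function on $\mathbb R^n$ that is
positive definite almost everywhere. Put $\rho_x(z):=|W^{\frac1p}(x)z|$. For a $\mathbb C^m$-valued
function $g$, possibly constant, define
$$
\rho(g)(x):=\rho_x(g(x)),\qquad \rho_Q^*(g)(x):=\sup_{y\in Q}\rho_x(g(y)).
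$$
The weight is \emph{doubling} if $\int_{3Q}\rho(z)^p\lesssim\int_Q\rho(z)^p$ for all $Q\in\sQ$ and
$z\in\mathbb C^m$. It is equivalent to require this for all cubes.

Let $\mathbb A=\{A_Q\}$ be \emph{reducing operators}, that is, positive definite matrices with
$|A_Qz|^p\sim\fint_Q\rho(z)^p$; they always exist (see \cite[Section 2]{bhyy}). Set
$\gamma_Q:=\|W^{\frac1p}A_Q^{-1}\|\one_Q$, so that $\fint_Q\gamma_Q^p\sim1$.
By \cite[Proposition 3.7]{bhyyA}, $W\in A_{p,\infty}$ if and only if
\begin{equation}\label{Apinf}
\sup_{\mathrm{cube}\,Q}\fint_Q\log_+\left\|A_QW^{-\frac1p}(x)\right\|\,dx<\infty.
\end{equation}
Such weights are doubling, and they satisfy \eqref{Cinf} below \cite[Section 5, Corollary 5.7]{bhyyA}.

For a sequence $g=\{g_j\}_{j\in\mathbb Z}$ of scalar functions, let
$$
\|g\|_{L\dot B^\tau_{p,q}}:=\sup_{P\in\sQ}|P|^{-\tau}\left\|\{\|g_j\|_{L^p(P)}\}_{j\geq j_P}\right\|_{\ell^q},
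\qquad
\|g\|_{L\dot F^\tau_{p,q}}:=\sup_{P\in\sQ}|P|^{-\tau}\left\|\,\|\{g_j\}_{j\geq j_P}\|_{\ell^q}\right\|_{L^p(P)}.
$$
The letter $X$ denotes either of these. For $\tau=0$, they are equivalent to the quasi-norms of
$\ell^q(L^p)$ and $L^p(\ell^q)$. Both are monotone and satisfy the monotone convergence theorem and
Fatou's lemma. By Minkowski's inequality,
\begin{equation}\label{convex}
\Big\|\sum_i|g^{(i)}|\Big\|_X^r\le\Big\|\Big(\sum_i|g^{(i)}|^r\Big)^{\frac1r}\Big\|_X^r\le\sum_i\|g^{(i)}\|_X^r .
\end{equation}
Let $\|g\|_0:=\sup_{Q\in\sQ}|Q|^{-\tau}\|g_{j_Q}\|_{L^p(Q)}\le\|g\|_X$. For an integer $\nu\geq0$, let
$g^{[\nu]}_j:=g_{j-\nu}$. Comparing $P$ with its ancestors gives
\begin{equation}\label{shift}
\|g\|_X\le\|g^{[\nu]}\|_X\le2^{\nu n\tau}\|g\|_X,\qquad
\|g^{[\nu]}\|_X^r\le\|g\|_X^r+\nu2^{\nu n\tau r}\|g\|_0^r .
\end{equation}
For nonnegative functions $\{h_Q\}_{Q\in\sQ}$ and vectors $z=\{z_Q\}_{Q\in\sQ}$, we write
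$$
\nr{h_Q}:=\Big\|\Big\{\sum_{Q\in\sQ_j}h_Q\Big\}_{j\in\mathbb Z}\Big\|_X,\qquad
\|z\|_W:=\nr{\rho(z_Q)\one_Q}.
$$

\subsection{Definition and Basic Properties}

\begin{definition}
A matrix weight $W$ belongs to $\AD(X)$ if
\begin{equation}\label{AD}
\nr{\rho_Q^*(L_Q)\one_{3Q}}\lesssim\nr{\rho(L_Q)\one_Q}
\end{equation}
for all families $\{L_Q\}_{Q\in\sQ}$ of affine maps $\mathbb R^n\to\mathbb C^m$.
It is \emph{$X$-doubling} if \eqref{AD} holds whenever all the $L_Q$ are constant.
\end{definition}

By monotone convergence, it suffices to test finitely supported families. For affine $L$,
\begin{equation}\label{affine}
\rho_Q^*(L)\sim\rho(L(x_Q))+\ell(Q)\sum_{i=1}^n\rho(\partial_iL).
\end{equation}
Hence $W\in\AD(X)$ if and only if $W$ is $X$-doubling and
\begin{equation}\label{ND}
\nr{\rho_Q^*(L_Q)\one_Q}\lesssim\nr{\rho(L_Q)\one_Q}.
\end{equation}

We use two standard facts.
\begin{itemize}
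\item[(F1)] For any norm $N$ on $\mathbb C^m$, affine $L$, and $Q\in\sQ$, there is a dyadic subcube of $Q$
of edge length at least $c_n\ell(Q)$ on which $N(L)\geq\frac12\sup_QN(L)$. This holds because $N(L)$ has Lipschitz
constant at most $C_n\sup_QN(L)/\ell(Q)$.
\item[(F2)] If $\mu$ is a doubling measure, $E_Q\subset Q$, $\mu(E_Q)\geq c\mu(Q)$, and $a_Q\geq0$, then
$$
\|\{a_Q\one_{3Q}\}_Q\|_{L^p(\mu;\ell^q)}\lesssim\|\{a_Q\one_{E_Q}\}_Q\|_{L^p(\mu;\ell^q)}.
$$
Indeed, $\one_{3Q}\lesssim(\mathcal M_\mu\one_{E_Q})^{2/r}$, and the maximal operator $\mathcal M_\mu$ is
bounded on $L^u(\mu;\ell^v)$ for $1<u<\infty$ and $1<v\le\infty$ \cite{gly09}.
\end{itemize}

\begin{proposition}\label{basic}
\begin{enumerate}[\rm(i)]
\item $\AD(X)\subset\AD_p$, and every $X$-doubling weight is doubling.
\item $\AD(L\dot F^0_{p,q})\subset\AD(L\dot F^\tau_{p,q})$.
\item $\AD(X)=\AD_p$ if $X=L\dot B^\tau_{p,q}$, or $q=p$, or $\tau>1/p$, or $m=1$.
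For $m=1$, this is the class of all doubling weights.
\item $W\in\AD_p$ if and only if $W$ is doubling and, for all $Q\in\sQ$ and affine $L$,
\begin{equation}\label{NDp}
\sup_{y\in Q}|A_QL(y)|^p\lesssim\fint_Q\rho(L)^p .
\end{equation}
In particular, $A_{p,\infty}\subset\AD_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), test \eqref{AD} on a single cube. For (ii), fix $P\in\sQ$. Only the cubes $Q\subset3P$ with
$\ell(Q)\le\ell(P)$ contribute to the left side of \eqref{AD} on $P$. Apply the inequality with $\tau=0$
to these cubes.

For (iii), let $W\in\AD_p$, $u_j:=\sum_{Q\in\sQ_j}\rho_Q^*(L_Q)\one_{3Q}$, and
$v_j:=\sum_{Q\in\sQ_j}\rho(L_Q)\one_Q$. Summing \eqref{ADp} gives
$\|u_j\|_{L^p(P)}\lesssim\|v_j\|_{L^p(3P)}$ for $j\geq j_P$. This settles the Besov case, which includes
$q=p$. It also gives $\|u\|_0\lesssim\|v\|_0$. If $\tau>1/p$, then $\|\cdot\|_X\sim\|\cdot\|_0$ by
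\eqref{convex}, since
$$
\|g_j\|_{L^p(P)}\le2^{(j-j_P)n(\frac1p-\tau)}|P|^\tau\|g\|_0\qquad(j\geq j_P).
$$
If $m=1$ and $W$ is doubling, then (F1) and (F2) with $d\mu=W\,dx$ give $W\in\AD(L\dot F^0_{p,q})$ for
every $q$. Now use (i), (ii), and the Besov case.

The equivalence in (iv) follows from \eqref{affine}. If $W\in A_{p,\infty}$, then \eqref{Apinf} and
Chebyshev's inequality show that $\|A_QW^{-\frac1p}\|\lesssim1$ on at least half of the subcube given by
(F1) for the norm $|A_Q\cdot|$. This yields \eqref{NDp}.
\end{proof}

\begin{remark}
If $\rho_x(z)^2=|z_1+x_1z_2|^2+|z_2|^2$, then $W$ is doubling. However, $L(x)=(-x_1,1)$ violates \eqref{NDp}
on large cubes, because $\rho(L)=1$ and $\sup_Q|A_QL|\gtrsim\ell(Q)$.
\end{remark}

\begin{lemma}\label{growth}
Let $W$ be $X$-doubling. There is $\beta>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For $M>\beta$, we have $\nr{\rho(z_Q)\omega_Q^{-M}}\le C_M\|z\|_W$.
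\item If $Q'\subset Q$ is a dyadic cube with $\ell(Q')=2^{-\nu}\ell(Q)$ for each $Q\in\sQ$, then
$\|z\|_W\lesssim2^{\nu\beta}\nr{\rho(z_Q)\one_{Q'}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_\nu$ be the best constant in $\nr{\rho(z_Q)\one_{3Q^{(\nu)}}}\le K_\nu\|z\|_W$, so that $K_0<\infty$.
Suppose first that the support of $z$ contains at most one child of each cube. Put $z'_{Q^{(1)}}:=z_Q$ for
$Q$ in this support, and let $z'$ vanish elsewhere. By \eqref{shift} and $Q^{(1)}\subset3Q$,
$$
\nr{\rho(z_Q)\one_{3Q^{(\nu+1)}}}\le2^{n\tau}K_\nu\|z'\|_W
\le2^{n\tau}K_\nu\nr{\rho(z_Q)\one_{Q^{(1)}}}\le2^{n\tau}K_\nu K_0\|z\|_W .
$$
Any $z$ splits into $2^n$ such sequences, so $K_{\nu+1}\le2^{\frac nr+n\tau}K_0K_\nu$.
Choose $\beta$ such that $2^{\nu n\tau}K_\nu\lesssim2^{\nu\beta}$.
Then (i) follows from \eqref{convex} and
$\omega_Q^{-M}\lesssim\sum_{\nu\geq0}2^{-\nu M}\one_{3Q^{(\nu)}}$.
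For (ii), put $z'_{Q'}:=z_Q$. By \eqref{shift},
$$
\|z\|_W\le\nr{\rho(z'_R)\one_{R^{(\nu)}}}\le K_\nu\|z'\|_W\le2^{\nu n\tau}K_\nu\nr{\rho(z_Q)\one_{Q'}}.\qedhere
$$
\end{proof}

\subsection{Examples}

\begin{theorem}\label{examples}
Let $m\geq2$ and $p\in(0,\infty)$.
\begin{enumerate}[\rm(i)]
\item There is $W\in\AD_p\setminus A_{p,\infty}$ with $\sup_{Q\in\sQ}\|\gamma_Q\|_{L^\infty}<\infty$.
\item There is $W\in\AD_p$ that is not $L\dot F^\tau_{p,q}$-doubling for any $q\neq p$ and any $\tau\in[0,1/p]$.
\end{enumerate}
\end{theorem}

Both weights come from one construction. Write the fractional part of $x\in\mathbb R$ in base $4$.
Delete the digits $0$ and $3$, and replace $1$ by $+1$ and $2$ by $-1$. For almost every $x$, this gives an
infinite sequence of signs. On $[0,1)$ these signs are independent and uniformly distributed.

A $4$-adic interval $I$ determines a finite initial word $\kappa(I)$, which is empty if $|I|\geq1$.
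On $I$, the remaining signs are again independent and uniform. The two outer children of $I$ have the same word
as $I$. Consequently, the words of two adjacent $4$-adic intervals of equal length arise from a common word by
appending at most one sign to each.

For (i), every sign is called an $\epsilon$-sign. For (ii), divide the signs into consecutive blocks, the
$k$th block being
$$
a_k,\quad b_{k,1},\ldots,b_{k,k},\quad\epsilon_{k,1},\ldots,\epsilon_{k,k}.
$$
Start from $(t,\sigma)=(0,1)$ and read the signs in order.
\begin{itemize}
\item An $\epsilon$-sign replaces $(t,\sigma)$ by $(t+\epsilon\sigma/2,\sigma/2)$.
\item A sign $b_{k,i}$ with $a_k=-1$ replaces $\sigma$ by $(1+b_{k,i}/2)^{1/p}\sigma$.
\item The other signs change nothing.
\end{itemize}
Let $(t_\kappa,\sigma_\kappa)$ be the state after the word $\kappa$, and let $\phi(x)$ be the limit of $t$.
Define $W$ by
\begin{equation}\label{exW}
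\rho_x(z)^2:=\lambda_x(z)^2+|x_1|^{\frac2p}|z_2|^2+\sum_{i=3}^m|z_i|^2,\qquad\lambda_x(z):=|z_1+\phi(x_1)z_2| .
\end{equation}

\begin{lemma}\label{exAD}
In both cases, \eqref{exW} defines a matrix weight in $\AD_p$. For every $4$-adic interval $I$,
\begin{equation}\label{state}
\lambda_I(z)^p:=\fint_I|z_1+\phi z_2|^p\sim|z_1+t_{\kappa(I)}z_2|^p+\sigma_{\kappa(I)}^p|z_2|^p .
\end{equation}
\end{lemma}

\begin{proof}
On $I$, with $\kappa=\kappa(I)$, we have $\phi-t_\kappa=\sum_{i\geq1}\epsilon^{(i)}s_i$. Here $\epsilon^{(i)}$ is the
$i$th $\epsilon$-sign after $\kappa$, and $s_i$ is the value of $\sigma$ just after it.
The $s_i$ do not depend on the $\epsilon$-signs, and $\fint_Is_i^p=2^{-ip}\sigma_\kappa^p$.
Thus the series converges almost everywhere and $\fint_I|\phi-t_\kappa|^p\lesssim\sigma_\kappa^p$.
Flipping $\epsilon^{(1)}$ changes $\phi$ by $2s_1$, so
$\lambda_I(z)^p\geq2^{-p-1}\sigma_\kappa^p|z_2|^p$. These two estimates give \eqref{state}.
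They also show that $W$ is locally integrable.

Appending one sign changes the right side of \eqref{state} by a bounded factor.
Hence $\lambda_I\sim\lambda_{I'}$ for adjacent $4$-adic intervals of equal length. The weights $\lambda(z)^p$ are
therefore uniformly doubling.

Next let $I=[a,b)$ be $4$-adic and let $L$ be affine on $\mathbb R$. The leftmost descendant $J$ of $I$ of length
$4^{-d}|I|$ has $\lambda_J=\lambda_I$. Thus
$$
4^d\fint_I\lambda(L)^p\geq\fint_J\lambda(L)^p\geq2^{-p}\lambda_I(L(a))^p-4^{-dp}\lambda_I(L(b)-L(a))^p .
$$
Add the corresponding estimate at $b$, and fix $d$ large depending on $p$. We obtain
$\fint_I\lambda(L)^p\gtrsim\sup_I\lambda_I(L)^p$.
This extends to dyadic $I$, since $I$ contains a $4$-adic interval of length at least $|I|/2$.
For $Q=I\times Q''\in\sQ$, apply it in the first variable, integrate over $Q''$, and use (F1).
Together with doubling, this proves \eqref{ADp} for the seminorms $\lambda_x$.

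The other terms in \eqref{exW} satisfy \eqref{ADp} by the scalar case of Proposition \ref{basic}(iii).
Adding these inequalities gives $W\in\AD_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(i) Here $|\phi-t_{\kappa(I)}|\le\sigma_{\kappa(I)}$ on $I$, and $|x_1|\lesssim\fint_I|y|\,dy$ for $x_1\in I$.
By \eqref{state}, $\rho_x(z)\lesssim|A_Qz|$ for $x\in Q$, so the $\gamma_Q$ are uniformly bounded.
Now let $Q=[0,4^{-d})^n$, $x\in Q$, and $z=(-\phi(x_1),1,0,\ldots,0)$. Then $\rho_x(z)\le4^{-d/p}$.
On the other hand $|A_Qz|\gtrsim1$, because the word of $[0,4^{-d})$ is empty.
Hence $\|A_QW^{-\frac1p}\|\gtrsim4^{d/p}$ on $Q$, and \eqref{Apinf} fails.

(ii) Let $\EE$ denote the integral over $[0,1)$. Put $Y_k:=\sum_{i=1}^k2^{-i}\epsilon_{k,i}$.
Put $H_k:=1$ if $a_k=1$, and $H_k:=\prod_{i=1}^k(1+b_{k,i}/2)$ if $a_k=-1$.
Let $G_k:=(\phi-t_\kappa)/\sigma_\kappa$, where $\kappa$ is the word formed by the first $k-1$ blocks.
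Then $G_k$ depends only on the blocks numbered $k$ and higher, and
\begin{equation}\label{Gk}
G_k=H_k^{\frac1p}(Y_k+2^{-k}G_{k+1}),\qquad\EE|G_k|^p\lesssim1,\qquad
\EE|G_k-H_k^{\frac1p}Y_k|^p\lesssim2^{-kp}.
\end{equation}

Fix $K,N\in\mathbb N$. Consider the $4$-adic intervals $I\subset[0,1)$ whose word consists of exactly $k-1$ blocks,
for some $k\in(K,K+N]$. Let $I^+$ and $I^-$ be the second and the third child of $I$.
For fixed $k$, the intervals $I^\pm$ partition $\{a_k=\pm1\}$ up to a null set. Define
$$
z_Q^\pm:=\sigma_{\kappa(I)}^{-1}(-t_{\kappa(I)},1,0,\ldots,0)
\quad\text{if }Q=I^\pm\times Q''\subset[0,1)^n\text{ is dyadic},
$$
and $z_Q^\pm:=0$ otherwise. On such a cube, $\lambda_x(z^\pm_Q)=|G_k(x_1)|$.

Suppose that $W$ is $X$-doubling, where $X=L\dot F^\tau_{p,q}$ and $\tau\le1/p$. For $x\in[0,1)^n$, we have
$\phi(4^{-d}x_1)=\phi(x_1)$ and hence
$$
\lambda_x(z_Q^\pm)\le\rho_{4^{-d}x}(z_Q^\pm)\le\lambda_x(z_Q^\pm)+4^{-\frac dp}|z_Q^\pm| .
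$$
A dyadic dilation multiplies all $X$-norms by the same factor. Apply the $X$-doubling inequality to a finite
subfamily dilated by $4^{-d}$, and use $I^\mp\times Q''\subset3(I^\pm\times Q'')$.
Let $d\to\infty$, and then exhaust the family. This gives
\begin{equation}\label{swap}
\nr{\lambda(z_Q^+)\one_Q}\sim\nr{\lambda(z_Q^-)\one_Q},
\end{equation}
uniformly in $K$ and $N$.

Let $U^\pm$ be the $L^p([0,1);\ell^q)$ quasi-norm of $\{|G_k|\one_{\{a_k=\pm1\}}\}_{K<k\le K+N}$. We claim that
\begin{equation}\label{morrey}
U^\pm\le\nr{\lambda(z_Q^\pm)\one_Q}\lesssim1+U^\pm .
\end{equation}
For the lower bound, take $P=[0,1)^n$. For the upper bound, it suffices to consider
$P=J\times P''\subset[0,1)^n$ with $J$ $4$-adic. The cubes $Q\subsetneq P$ correspond to blocks that have not begun in
$\kappa(J)$. These blocks have the same joint distribution on $J$ as on $[0,1)$, so they contribute at most
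$|P|^{1/p}U^\pm$. The cube $Q=P$ contributes $O(|P|^{1/p})$ by \eqref{Gk}.
Since $|P|^{\frac1p-\tau}\le1$, the claim follows.

Now fix $N$ and let $K\to\infty$. By \eqref{Gk}, we may replace $G_k$ by $H_k^{1/p}Y_k$ in $U^\pm$ with an error
tending to zero. We have $|Y_k|\le1$. Also $|Y_k|\one_{\{a_k=1\}}\geq\frac12$ with probability at least $\frac14$,
namely when $a_k=1$ and $\epsilon_{k,1}=\epsilon_{k,2}$. With probability at least $\frac18$, this occurs for at least
$N/8$ indices. Hence $U^+\sim N^{1/q}$ for large $K$.

The variables $V_k:=H_k^{1/p}|Y_k|\one_{\{a_k=-1\}}$ are independent, and $\EE V_k^p\sim1$.
Moreover, $\EE V_k^{p/2}\to0$, because $\EE(1+b_{k,i}/2)^{1/2}<1$.
Choose $\delta_k\to0$ such that the measure of $E_k:=\{V_k>\delta_k\}$ tends to zero.
By independence, restricting $V_k$ to $E_k\setminus\bigcup_{l\neq k}E_l$, where $l$ runs over $(K,K+N]$, changes it by
$o(1)$ in $L^p$. The restricted variables have disjoint supports. Hence $U^-\sim N^{1/p}$ for large $K$.

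By \eqref{swap} and \eqref{morrey}, $N^{1/p}\sim N^{1/q}$ for all $N$. This forces $q=p$.
\end{proof}

\section{The $\varphi$-Transform Characterization}\label{s3}

Call $\varphi\in\mathcal S$ \emph{admissible} if its spectrum lies in $\{\frac12\le|\xi|\le2\}$ and
$|\widehat\varphi|\geq c>0$ on $\{\frac35\le|\xi|\le\frac53\}$. Write
$$
\varphi_j(x):=2^{jn}\varphi(2^jx),\qquad\varphi_Q(x):=|Q|^{\frac12}\varphi_{j_Q}(x-x_Q),\qquad
\widetilde\varphi(x):=\overline{\varphi(-x)}.
$$
Let $\mathcal S_\infty$ be the space of Schwartz functions all of whose moments vanish.
Let $s\in\mathbb R$, $(A,a)\in\{(B,b),(F,f)\}$, and $X=L\dot A^\tau_{p,q}$.
We use the definitions of \cite{bhyy}, now for an arbitrary matrix weight.
The space $\dot A^{s,\tau}_{p,q}(W,\varphi)$ consists of the $f\in(\mathcal S_\infty')^m$, and the space
$\dot a^{s,\tau}_{p,q}(W)$ of the $t=\{t_Q\}_{Q\in\sQ}\subset\mathbb C^m$, for which
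$$
\|f\|_{\dot A^{s,\tau}_{p,q}(W,\varphi)}:=\left\|\{2^{js}\rho(\varphi_j*f)\}_j\right\|_X,\qquad
\|t\|_{\dot a^{s,\tau}_{p,q}(W)}:=\left\|\{|Q|^{-\frac sn-\frac12}t_Q\}_Q\right\|_W
$$
are finite. Put
$$
(S_\varphi f)_Q:=\langle f,\varphi_Q\rangle=|Q|^{\frac12}(\widetilde\varphi_{j_Q}*f)(x_Q),\qquad
T_\psi t:=\sum_{Q\in\sQ}t_Q\psi_Q .
$$

\begin{theorem}\label{main}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, $q\in(0,\infty]$, and let $W$ be a matrix weight.
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $W\in\AD(L\dot A^\tau_{p,q})$.
\item For all admissible $\varphi$ and $\psi$, the operators
$$
S_\varphi:\dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)\to\dot a^{s,\tau}_{p,q}(W),\qquad
T_\psi:\dot a^{s,\tau}_{p,q}(W)\to\dot A^{s,\tau}_{p,q}(W,\varphi)
$$
are well defined and bounded.
\item The statement in {\rm(ii)} holds for one pair of admissible functions $\varphi$ and $\psi$.
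\end{enumerate}
In this case, $\dot A^{s,\tau}_{p,q}(W,\varphi)$ does not depend on $\varphi$. Moreover, $T_\psi\circ S_\varphi$ is the
identity on it whenever $\sum_j\overline{\widehat\varphi(2^j\xi)}\widehat\psi(2^j\xi)=1$ for all $\xi\neq0$.
\end{theorem}

When these conditions hold, we say that the \emph{$\varphi$-transform characterization} of $\dot A^{s,\tau}_{p,q}(W)$
holds. Proposition \ref{basic} and Theorem \ref{examples}(ii) then give the following.

\begin{corollary}\label{onecube}
The $\varphi$-transform characterization of $\dot B^{s,\tau}_{p,q}(W)$ holds if and only if $W\in\AD_p$.
For $\dot F^{s,\tau}_{p,q}(W)$, the condition $W\in\AD_p$ is always necessary. It is sufficient if and only if
$q=p$, or $\tau>1/p$, or $m=1$.
\end{corollary}

Two tools are used throughout this section. First, fix $\eta\in\mathcal S$ with $\eta(0)=1$ such that
$\widehat\eta$ is nonnegative and supported in the unit ball. Then $|\eta|\le1$, and $\eta$ has no zero in the closed unit ball.

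Second, for $a\in(0,\pi)$, take $\chi\in\mathcal S$ with spectrum in $(-\pi,\pi)^n$ and $\widehat\chi=1$ on $[-a,a]^n$.
By Poisson summation, every $G\in\mathcal S$ with spectrum in $[-a,a]^n$ satisfies
\begin{equation}\label{sampling}
G(y)=\sum_{u\in b+\mathbb Z^n}G(u)\chi(y-u)\qquad(b,y\in\mathbb R^n).
\end{equation}

\subsection{A Plancherel--P\'olya Inequality}

For a sequence $g=\{g_j\}$ of smooth $\mathbb C^m$-valued functions, set
$$
\cN(g):=\|\{\rho(g_j)\}_j\|_X,\qquad\cN^*(g):=\nr{\rho_Q^*(g_{j_Q})\one_Q},\qquad
D^\alpha g_j:=2^{-j|\alpha|}\partial^\alpha g_j .
$$

\begin{proposition}\label{PP}
Let $W\in\AD(X)$. If each $g_j\in(\mathcal S')^m$ has spectrum in $\{|\xi|\le2^{j+1}\}$, then
$\cN^*(g)\lesssim\cN(g)$.
\end{proposition}

For $a\in(0,\pi)$, let $\mathcal E_a$ be the set of finitely supported sequences $g$ such that $g_j\in\mathcal S^m$ has
spectrum in $[-2^ja,2^ja]^n$. It is invariant under $D^\alpha$. The constants below may depend on $a$.

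\begin{lemma}\label{deriv}
Let $W$ be $X$-doubling. There is $K\in\mathbb N$ such that, for all $g\in\mathcal E_a$ and all multi-indices $\alpha$,
\begin{equation}\label{bern}
\cN^*(D^\alpha g)\le C_\alpha\cN^*(g)<\infty
\end{equation}
and
\begin{equation}\label{manyder}
\cN^*(g)\lesssim\sum_{|\alpha|\le K}\cN(D^\alpha g).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_Q:=g_{j_Q}(x_Q)$. By doubling, $\int_{|x|<R}\|W\|$ grows polynomially in $R$.
Since $g$ is a finite sequence of Schwartz functions, $\|z\|_W<\infty$.
Differentiating the rescaled formula \eqref{sampling} gives, for $x,y\in Q\in\sQ_j$,
$$
\rho_x(D^\alpha g_j(y))\le C_{\alpha,M}\sum_{R\in\sQ_j}\rho_x(z_R)\omega_R(x)^{-M}.
$$
Lemma \ref{growth}(i) yields $\cN^*(D^\alpha g)\le C_\alpha\|z\|_W\le C_\alpha\cN^*(g)$. This proves \eqref{bern}.

Fix $K\geq\beta$, and let $Q':=x_Q+2^{-\nu}\ell(Q)[0,1)^n$. For $x\in Q'$ and $j=j_Q$, Taylor's formula at $x$ gives
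$$
\rho_x(z_Q)\lesssim\sum_{|\alpha|\le K}\rho_x(D^\alpha g_j(x))
+2^{-\nu(K+1)}\sum_{|\alpha|=K+1}\rho_Q^*(D^\alpha g_j)(x).
$$
By Lemma \ref{growth}(ii) and \eqref{bern},
$$
\cN^*(g)\lesssim\|z\|_W\lesssim2^{\nu\beta}\sum_{|\alpha|\le K}\cN(D^\alpha g)+2^{-\nu}\cN^*(g).
$$
Fix $\nu$ large and absorb the last term, which is finite.
\end{proof}

\begin{lemma}\label{landau}
Let $W\in\AD(X)$. Then $\cN^*(g)\lesssim\cN(g)$ for all $g\in\mathcal E_a$.
\end{lemma}

\begin{proof}
We first show that it suffices to prove, for all $\varepsilon>0$, $i\in\{1,\ldots,n\}$, and $g\in\mathcal E_a$,
\begin{equation}\label{LK}
\cN(D^{e_i}g)\le C_\varepsilon\cN(g)+\varepsilon\cN^*(g).
\end{equation}
Indeed, \eqref{LK} and \eqref{bern} give
$$
\cN(D^{\alpha+e_i}g)\le C_\varepsilon\cN(D^\alpha g)+C_\alpha\varepsilon\cN^*(g).
$$
Induction on $|\alpha|$, with the induction hypothesis used for $\varepsilon/C_\varepsilon$, shows that
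$\cN(D^\alpha g)\le C_{\alpha,\varepsilon}\cN(g)+\varepsilon\cN^*(g)$ for all $\alpha$ and $\varepsilon$.
Insert this in \eqref{manyder} and absorb.

To prove \eqref{LK}, let $\delta:=2^{-\nu}$ and
$$
h_j:=\sum_{|\alpha|=2}\sum_{Q\in\sQ_j}\rho_Q^*(D^\alpha g_j)\one_Q .
$$
By \eqref{bern}, $\|h\|_X\lesssim\cN^*(g)$.
For $R\in\sQ_{j+\nu}$, let $L_R$ be the first-order Taylor polynomial of $g_j$ at $x_R$. On $R$,
$$
\delta\rho(D^{e_i}g_j)\lesssim\rho_R^*(L_R)+\delta^2h_j,\qquad\rho(L_R)\lesssim\rho(g_j)+\delta^2h_j .
$$
Apply \eqref{ND} to $\{L_R\}$ and use \eqref{shift}. This gives
\begin{equation}\label{LK2}
\delta\,\cN(D^{e_i}g)\lesssim2^{\nu n\tau}\cN(g)+\delta^2\|h^{[\nu]}\|_X .
\end{equation}
If $\tau=0$, then $\|h^{[\nu]}\|_X=\|h\|_X$, and \eqref{LK} follows by taking $\nu$ large.
Thus the lemma holds for $\tau=0$ and every $a\in(0,\pi)$.

Let $\tau>0$. By \eqref{shift}, $\|h^{[\nu]}\|_X\lesssim\cN^*(g)+C_\nu\|h\|_0$.
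So \eqref{LK} will follow from \eqref{LK2} once we know that $\|h\|_0\lesssim\cN(g)$.
By Proposition \ref{basic}, $W\in\AD(L\dot B^0_{p,p})$, so the case $\tau=0$ applies in this space.

Fix $c\in(0,n^{-1/2})$ with $a+c<\pi$. For $Q\in\sQ_j$, let $G(x):=g_j(x)\eta(c2^j(x-x_Q))$.
The second factor is bounded away from zero on $Q$. We apply the Leibniz rule, then \eqref{bern} and the case $\tau=0$
to the sequence whose only nonzero term is $G$, at level $j$. This gives
\begin{align*}
\int_Qh_j^p&\lesssim\sum_{|\alpha|\le2}\int_Q\rho_Q^*(2^{-j|\alpha|}\partial^\alpha G)^p
\lesssim\int_{\mathbb R^n}\rho(G)^p\\
&\lesssim\sum_{k\in\mathbb Z^n}(1+|k|)^{-n-1}\int_{Q+k\ell(Q)}\rho(g_j)^p\lesssim|Q|^{\tau p}\cN(g)^p .
\end{align*}
Hence $\|h\|_0\lesssim\cN(g)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PP}]
Each $g_j$ is smooth, and its derivatives grow at most polynomially. For $J\in\mathbb N$ and
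$0<\varepsilon\le2^{-J}$, the sequence $\{g_j\eta(\varepsilon\cdot)\one_{|j|\le J}\}_j$ belongs to $\mathcal E_3$.
Its $\cN$-norm is at most $\cN(g)$. Apply Lemma \ref{landau}, let $\varepsilon\to0$ using Fatou's lemma, and let $J\to\infty$.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\Rightarrow${\rm(ii)} and the last assertions]
Proposition \ref{PP}, applied to $g_j=2^{js}\widetilde\varphi_j*f$, shows that $S_\varphi$ is bounded.

Let $t\in\dot a^{s,\tau}_{p,q}(W)$, $z_Q:=|Q|^{-\frac sn-\frac12}t_Q$, and
$d_Q:=\ell(Q)+\ell(Q)^{-1}+|x_Q|$. By doubling, there is $K$ such that
$$
|z_Q|^p\lesssim\int_{[0,1)^n}\rho(z_Q)^p\lesssim d_Q^K\int_Q\rho(z_Q)^p\le d_Q^K|Q|^{\tau p}\|z\|_W^p .
$$
For $\zeta\in\mathcal S_\infty$ and every $M$, we have $|\langle\psi_Q,\zeta\rangle|\le C_{M,\zeta}d_Q^{-M}$, where
$C_{M,\zeta}$ is controlled by a Schwartz seminorm of $\zeta$ \cite[Corollary 3.32]{bhyy}.
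So $T_\psi t$ converges in $(\mathcal S_\infty')^m$.

We have $\varphi_j*\psi_R=0$ unless $|j_R-j|\le1$, and then
$|\varphi_j*\psi_R|\le C_M|R|^{-\frac12}\omega_R^{-M}$. Therefore
$$
2^{js}\rho(\varphi_j*T_\psi t)\le C_M\sum_{i=j-1}^{j+1}\sum_{R\in\sQ_i}\rho(z_R)\omega_R^{-M}.
$$
Lemma \ref{growth}(i) and \eqref{shift} show that $T_\psi$ is bounded.

The identity $T_\psi S_\varphi f=f$ is the Calder\'on formula in $\mathcal S_\infty'$ \cite[Lemma 2.1]{yy10}.
Every admissible $\varphi$ has an admissible $\psi$ for which it holds \cite[Lemma 6.9]{fjw91}.
For any admissible $\varphi'$, it then gives
$$
\|f\|_{\dot A^{s,\tau}_{p,q}(W,\varphi')}\lesssim\|S_\varphi f\|_{\dot a^{s,\tau}_{p,q}(W)}
\lesssim\|f\|_{\dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)} .
$$
This proves the independence of $\varphi$.
\end{proof}

\subsection{Necessity}

The implication (ii)$\Rightarrow$(iii) is trivial. The implication (iii)$\Rightarrow$(i) follows from
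Lemmas \ref{necT} and \ref{necS} below. The next lemma handles the possible zeros of $\varphi*\psi$.

\begin{lemma}\label{zeros}
Let $\theta\in\mathcal S$ have spectrum in $[-2,2]^n$, let $D$ be a cube, and let $x_0\in\mathbb R^n$.
Suppose that $\theta(2^\nu y)=0$ for all large $\nu$ and all $y\in D\cap(x_0+2^{-\nu}\mathbb Z^n)$.
Then $\theta=0$.
\end{lemma}

\begin{proof}
Choose a ball $B$ and $c>0$ such that the $\ell^\infty$-distance from $ty_0$ to the complement of $D$ is at least $c$
whenever $y_0\in B$ and $t\in[1,1+c]$. Let $y:=2^\nu ty_0$ and $K:=\lfloor c2^\nu/e\rfloor$. The function
$$
G(u):=\theta(u)\prod_{i=1}^n\left[\frac{\sin((u_i-y_i)/K)}{(u_i-y_i)/K}\right]^K
$$
has spectrum in $[-3,3]^n$. If $u\in2^\nu x_0+\mathbb Z^n$ and $\theta(u)\neq0$, then $\|u-y\|_\infty\geq eK$, so
$|G(u)|\le e^{-K}\|\theta\|_{L^\infty}$. By \eqref{sampling}, $|\theta(y)|=|G(y)|\lesssim e^{-K}$.

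Thus $F(t):=\theta(ty_0)$ satisfies $\log|F|\le-c'2^\nu$ on $[2^\nu,(1+c)2^\nu]$ for all large $\nu$. Hence
$$
\int_{\mathbb R}\frac{\log|F(t)|}{1+t^2}\,dt=-\infty .
$$
The function $F$ is entire of exponential type and bounded on $\mathbb R$. For a nonzero function of this kind, the
integral is finite \cite[Chapter III]{ko88}. So $\theta=0$ on $B$, and $\theta=0$ everywhere by analyticity.
\end{proof}

\begin{lemma}\label{necT}
If $T_\psi:\dot a^{s,\tau}_{p,q}(W)\to\dot A^{s,\tau}_{p,q}(W,\varphi)$ is bounded for some admissible $\varphi$ and $\psi$,
then $W$ is $X$-doubling.
\end{lemma}

\begin{proof}
Let $\theta:=\varphi*\psi$, which is not identically zero. Take a finitely supported $z$ and independent random signs
$\epsilon_Q$. Let $t_Q:=\epsilon_Q|Q|^{\frac sn+\frac12}z_Q$. For $Q\in\sQ_j$, the term of
$2^{js}\varphi_j*T_\psi t$ that contains $\epsilon_Q$ is $\epsilon_Qz_Q\theta(2^j(\cdot-x_Q))$.
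Flipping this one sign shows that, pointwise,
$$
\EE\,\rho(2^{js}\varphi_j*T_\psi t)^r\geq\frac12\max_{Q\in\sQ_j}\rho(z_Q)^r|\theta(2^j(\cdot-x_Q))|^r .
$$
By \eqref{convex} and the hypothesis,
\begin{equation}\label{rand}
\Big\|\Big\{\max_{Q\in\sQ_j}\rho(z_Q)|\theta(2^j(\cdot-x_Q))|\Big\}_j\Big\|_X\lesssim\|z\|_W .
\end{equation}

For a bounded measurable set $E$, write $E_Q:=x_Q+\ell(Q)E$. Call $E$ \emph{good} if
$\nr{\rho(z_Q)\one_{E_Q}}\le C_E\|z\|_W$ for all $z$. Measurable subsets and finite unions of good sets are good.
The sets $E_Q$, $Q\in\sQ_j$, have bounded overlap. So \eqref{rand} shows that every compact subset of
$\{\theta\neq0\}$ is good.

If $E$ is good and $R\in\sQ$ is good with $\ell(R)\le1$, then $E_R$ is good. Indeed, $Q\mapsto R_Q$ is an injection of
$\sQ$ into itself that raises the level by $j_R$, and $(E_R)_Q=E_{R_Q}$. Putting $z'_{R_Q}:=z_Q$ and using \eqref{shift}, we get
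$$
\nr{\rho(z_Q)\one_{(E_R)_Q}}\le C_E\|z'\|_W\le C_E2^{j_Rn\tau}\nr{\rho(z_Q)\one_{R_Q}}\le C_E2^{j_Rn\tau}C_R\|z\|_W .
$$

Fix $R_0\in\sQ$ with $\ell(R_0)\le1$ whose closure lies in $\{\theta\neq0\}$. Suppose that some point $x_0$ has no good
neighborhood. Then $\theta((x_0-x_R)/\ell(R))=0$ for every dyadic $R\subset R_0$. Otherwise, a small ball $E$ around
$(x_0-x_R)/\ell(R)$ would be good, and $E_R$ would be a good neighborhood of $x_0$.
Lemma \ref{zeros} with $D=x_0-R_0$ now gives $\theta=0$, a contradiction.

Thus every point has a good neighborhood. By compactness, $[-1,2]^n$ is good, which means that $W$ is $X$-doubling.
\end{proof}

\begin{lemma}\label{necS}
If $W$ is $X$-doubling and $S_\varphi:\dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)\to\dot a^{s,\tau}_{p,q}(W)$ is bounded for
some admissible $\varphi$, then \eqref{ND} holds.
\end{lemma}

\begin{proof}
Let $\{L_Q\}$ be finitely supported, and put
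$$
\Lambda:=\nr{\rho(L_Q)\one_Q},\qquad\Lambda^*:=\nr{\rho_Q^*(L_Q)\one_Q}<\infty .
$$
Let $\nu\geq2$ and $M>\beta$. Write $\Phi$ for the Fourier transform of $\widetilde\varphi$. For $Q\in\sQ_j$, set
$$
v_Q(x):=e^{i2^{j+2\nu}x_1}L_Q(x)\eta(2^{j+\nu}(x-c_Q)),\qquad
\widehat{f_Q}(\xi):=\frac{\widehat{v_Q}(\xi)}{\Phi(2^{-j-2\nu}\xi)} .
$$
On the spectrum of $v_Q$, we have $|2^{-j-2\nu}\xi-e_1|\le2^{-\nu}$, so the denominator does not vanish there.
Thus $f_Q\in\mathcal S_\infty^m$ and $\widetilde\varphi_{j+2\nu}*f_Q=v_Q$. Also
$\widetilde\varphi_{j+2\nu+l}*f_Q=0$ for $|l|\geq2$.

Put $u:=2^{j+\nu}(x-c_Q)$. Then $v_Q$ is $e^{i2^{j+2\nu}x_1}$ times a combination of the functions
$\eta(u),u_1\eta(u),\ldots,u_n\eta(u)$. The coefficients are vectors $c$ with $\rho(c)\le2\rho_Q^*(L_Q)$.
Passing from $v_Q$ to $\widetilde\varphi_{j+2\nu\pm1}*f_Q$ multiplies the Fourier transforms of these $n+1$ functions by
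$b_\pm(e_1+2^{-\nu}\cdot)$, where $b_\pm(\xi):=\Phi(2^{\mp1}\xi)/\Phi(\xi)$.
The function $\Phi$ vanishes for $|\xi|\le\frac12$ and for $|\xi|\geq2$, so $b_\pm$ vanishes to infinite order at $e_1$.
All Schwartz seminorms of the resulting functions are therefore $O(2^{-\nu M})$. Hence, for all $x$ and $y$,
$$
\rho_x\left(\widetilde\varphi_{j+2\nu\pm1}*f_Q(y)\right)\le C_M2^{-\nu M}\rho_Q^*(L_Q)(x)\,\omega_Q(y)^{-M}.
$$
The same bound holds for $\rho_x(v_Q(y))$ when $y\notin Q$, since then $2^{j+\nu}|y-c_Q|\gtrsim2^\nu\omega_Q(y)$.

Let $f:=\sum_Q2^{-(j_Q+2\nu)s}f_Q$ and $F_j:=2^{(j+2\nu)s}\widetilde\varphi_{j+2\nu}*f$.
The preceding estimates show that, for $x,y\in Q\in\sQ_j$,
\begin{equation}\label{err}
\rho_x(F_j(y)-v_Q(y))\le\Gamma_j(x):=C_M2^{-\nu M}\sum_{l=j-1}^{j+1}\sum_{R\in\sQ_l}\rho_R^*(L_R)(x)\,\omega_R(x)^{-M}.
\end{equation}
By \eqref{affine}, \eqref{shift}, and Lemma \ref{growth}(i), $\|\Gamma\|_X\le C_M2^{-\nu M}\Lambda^*$.
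Taking $y=x$ in \eqref{err} and using $|\eta|\le1$ gives
$$
\|f\|_{\dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)}\lesssim2^{2\nu n\tau}(\Lambda+\|\Gamma\|_X).
$$

Let $y_{Q,0}:=c_Q$ and $y_{Q,l}:=c_Q+2^{-\nu}\ell(Q)e_l$ for $1\le l\le n$. Each $y_{Q,l}$ is the corner $x_{Q_l'}$ of a
dyadic cube $Q_l'\subset Q$ of level $j_Q+2\nu$. The boundedness of $S_\varphi$ gives
$$
\nr{\rho(F_{j_Q}(y_{Q,l}))\one_{Q_l'}}\lesssim\|f\|_{\dot A^{s,\tau}_{p,q}(W,\widetilde\varphi)}.
$$
Since $\eta$ does not vanish at $0,e_1,\ldots,e_n$, we have $\rho(v_Q(y_{Q,l}))\sim\rho(L_Q(y_{Q,l}))$.
Since $L_Q$ is affine, $\rho_Q^*(L_Q)\lesssim2^\nu\sum_{l=0}^n\rho(L_Q(y_{Q,l}))$.
Lemma \ref{growth}(ii) and \eqref{err} now yield
$$
\Lambda^*\lesssim2^{\nu(1+2\beta)}\sum_{l=0}^n\nr{\rho(L_Q(y_{Q,l}))\one_{Q_l'}}
\lesssim2^{\nu(1+2\beta+2n\tau)}\left(\Lambda+C_M2^{-\nu M}\Lambda^*\right).
$$
Choose $M>1+2\beta+2n\tau$, and then choose $\nu$ large. Absorbing the last term gives $\Lambda^*\lesssim\Lambda$.
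\end{proof}

\section{Averaging Spaces}\label{s4}

The spaces $\dot A^{s,\tau}_{p,q}(\mathbb A,\varphi)$ and $\dot a^{s,\tau}_{p,q}(\mathbb A)$ are defined by replacing
$W^{\frac1p}$ at level $j$ by $\sum_{Q\in\sQ_j}A_Q\one_Q$. Put $\|z\|_{\mathbb A}:=\nr{|A_Qz_Q|\one_Q}$.
In the Besov case, $\|z\|_W\sim\|z\|_{\mathbb A}$ for every weight. We therefore consider Triebel--Lizorkin spaces with $q\neq p$.

Write $W\in A_{p,\infty}^{\mathrm{sc}}$ if the scalar weights $\rho(z)^p$, $z\neq0$, belong to $A_\infty$ uniformly.
For $q>p$, write $W\in C_{p,q}$ if
$$
\fint_P\left\|\{a_Q\gamma_Q\}_{Q\subset P}\right\|_{\ell^q}^p\lesssim1
$$
whenever $P\in\sQ$, $a_Q\geq0$, and $\|\{a_Q\one_Q\}_{Q\subset P}\|_{\ell^q}\le1$ pointwise.
In particular, $W\in C_{p,\infty}$ means that
\begin{equation}\label{Cinf}
\sup_{P\in\sQ}\fint_P\ \sup_{Q\in\sQ,\ x\in Q\subset P}\left\|W^{\frac1p}(x)A_Q^{-1}\right\|^p\,dx<\infty .
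\end{equation}

\begin{theorem}\label{aver}
Let $s\in\mathbb R$ and $q\neq p$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The $\varphi$-transform characterization of $\dot F^{s,0}_{p,q}(W)$ holds, and
$\dot f^{s,0}_{p,q}(W)=\dot f^{s,0}_{p,q}(\mathbb A)$ with equivalent quasi-norms.
\item $W\in\AD_p\cap A_{p,\infty}^{\mathrm{sc}}$ if $q<p$, and $W\in\AD_p\cap C_{p,q}$ if $q>p$.
\end{enumerate}
In this case, for every $\tau\in[0,\infty)$, the $\varphi$-transform characterization of $\dot F^{s,\tau}_{p,q}(W)$ holds, and
$$
\dot f^{s,\tau}_{p,q}(W)=\dot f^{s,\tau}_{p,q}(\mathbb A),\qquad
\dot F^{s,\tau}_{p,q}(W,\varphi)=\dot F^{s,\tau}_{p,q}(\mathbb A,\varphi)
$$
with equivalent quasi-norms.
\end{theorem}

In the next two lemmas, $X=L\dot F^0_{p,q}$. The inequality $\|z\|_W\lesssim\|z\|_{\mathbb A}$ is equivalent to
\begin{equation}\label{mult}
\nr{a_Q\gamma_Q}\lesssim\nr{a_Q\one_Q}\qquad\text{for all }a_Q\geq0 .
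\end{equation}
For one direction use $\rho(z_Q)\le\gamma_Q|A_Qz_Q|$ on $Q$; for the other, test $z_Q=a_QA_Q^{-1}e_i$.
For $W\in A_p$, \eqref{mult} is \cite[Corollary 3.8]{fr21}.

If $W\in A_{p,\infty}^{\mathrm{sc}}$, apply the scalar reverse H\"older inequality \cite[Theorem 7.3.3]{g14} to the weights
$\rho(A_Q^{-1}e_i)^p$. This gives $u>p$ such that
\begin{equation}\label{RH}
\sup_{Q\in\sQ}\fint_Q\gamma_Q^u<\infty .
\end{equation}

\begin{lemma}\label{upper}
If $q>p$, then \eqref{mult} is equivalent to $W\in C_{p,q}$. If $q<p$, then \eqref{RH} implies \eqref{mult}.
\end{lemma}

\begin{proof}
Let $q>p$. Clearly \eqref{mult} implies $W\in C_{p,q}$. Conversely, let $\{a_Q\}$ be finitely supported, and put
$S:=\|\{a_Q\one_Q\}_Q\|_{\ell^q}$. Let $\mathcal G_k$ be the set of cubes $Q$ with $a_Q>0$ and
$2^k<\|\{a_R\}_{R\supset Q}\|_{\ell^q}\le2^{k+1}$. Its maximal cubes $P$ are disjoint and lie in $\{S>2^k\}$.
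Moreover, $\|\{a_Q\one_Q\}_{Q\in\mathcal G_k}\|_{\ell^q}\le2^{k+1}$ pointwise. Since $p<q$,
$$
\nr{a_Q\gamma_Q}^p\le\sum_k\sum_P\int_P\left\|\{a_Q\gamma_Q\}_{Q\in\mathcal G_k,\,Q\subset P}\right\|_{\ell^q}^p
\lesssim\sum_k2^{kp}|\{S>2^k\}|\lesssim\|S\|_{L^p}^p .
$$

Let $q<p$ and $v:=(u/q)'<(p/q)'$. For $g\geq0$, H\"older's inequality and \eqref{RH} give
$$
\int\sum_Qa_Q^q\gamma_Q^q\,g\lesssim\int\sum_Qa_Q^q\one_Q\,[\mathcal M(g^v)]^{\frac1v},
$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Now \eqref{mult} follows from duality in $L^{p/q}$ and the
maximal theorem.
\end{proof}

\begin{lemma}\label{Ainfty}
Let $W$ be doubling. Suppose that $q>p$ and $\|z\|_W\lesssim\|z\|_{\mathbb A}$ for all $z$, or that $q<p$ and
$\|z\|_{\mathbb A}\lesssim\|z\|_W$ for all $z$. Then $W\in A_{p,\infty}^{\mathrm{sc}}$.
\end{lemma}

\begin{proof}
Let $w:=\rho(\zeta)^p$ with $\zeta\in\mathbb C^m\setminus\{0\}$. By doubling, there is $\Lambda\geq1$, independent of $\zeta$,
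such that $\fint_{Q^{(1)}}w\le\Lambda\fint_Qw$ for all $Q\in\sQ$.
Fix $P\in\sQ$, and put $\lambda_k:=(2\Lambda)^{-k}\fint_Pw$ for $k\geq1$.
Let $\mathcal F_k$ be the family of maximal dyadic cubes $Q\subset P$ with $\fint_Qw<\lambda_k$, and let $\Omega_k$ be its union.
For $Q\in\mathcal F_k$, we have $\fint_Qw\geq\lambda_k/\Lambda$. So the families $\mathcal F_k$ are pairwise disjoint,
and the sets $\Omega_k$ decrease.

Put $z_Q:=\lambda_k^{-1/p}\zeta$ for $Q\in\mathcal F_k$ with $k\le K$, and $z_Q:=0$ otherwise.
Since $\lambda_k$ is a geometric sequence,
$$
\|z\|_W^p\sim\int w\sum_{k=1}^K\lambda_k^{-1}\one_{\Omega_k}\sim\sum_{k=1}^K|\Omega_k|,\qquad
\|z\|_{\mathbb A}^p\sim\int\left\|\{\one_{\Omega_k}\}_{k=1}^K\right\|_{\ell^q}^p .
$$
If $|\Omega_K|\geq|P|/2$, these quantities are comparable to $K|P|$ and $K^{p/q}|P|$. For $K$ large, independently of $\zeta$ and $P$,
this contradicts the hypothesis. For such $K$, we therefore have $w\geq(2\Lambda)^{-K}\fint_Pw$ on at least half of $P$.

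By doubling, every cube then contains a fixed proportion of points at which $w$ is at least a fixed multiple of its average
over that cube. This is one of the equivalent definitions of $A_\infty$ \cite[Theorem 7.3.3]{g14}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aver}]
If (i) holds, then $W\in\AD_p$ by Corollary \ref{onecube}, and (ii) follows from Lemmas \ref{upper} and \ref{Ainfty}.

Assume (ii). The same lemmas give both \eqref{mult} and \eqref{RH}. Let $L_Q$ be affine and $a_Q:=\sup_Q|A_QL_Q|$.
On $Q$ we have $\rho(L_Q)\le a_Q\gamma_Q$. By \eqref{RH} and \eqref{NDp},
$$
\fint_Q\rho(L_Q)^u\lesssim a_Q^u,\qquad\fint_Q\rho(L_Q)^p\gtrsim a_Q^p .
$$
H\"older's inequality then shows that $\rho(L_Q)\gtrsim a_Q$ on a set $E_Q\subset Q$ with $|E_Q|\gtrsim|Q|$.
If $R\subset3Q$ is dyadic with $\ell(R)=\ell(Q)$, then doubling gives $\rho_Q^*(L_Q)\lesssim a_Q\gamma_R$ on $R$.
Apply \eqref{mult} for each of the $3^n$ relative positions of $R$, and then apply (F2). We obtain
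$$
\nr{\rho_Q^*(L_Q)\one_{3Q}}\lesssim\nr{a_Q\one_{3Q}}\lesssim\nr{a_Q\one_{E_Q}}\lesssim\nr{\rho(L_Q)\one_Q}.
$$
Thus $W\in\AD(L\dot F^0_{p,q})$. Taking the $L_Q$ constant, we also get $\|z\|_{\mathbb A}\lesssim\|z\|_W$.
By Theorem \ref{main}, (i) holds.

Restricting to the cubes $Q\subset P$ extends \eqref{mult} and $\|z\|_W\sim\|z\|_{\mathbb A}$ to every $\tau$.
The $\varphi$-transform characterization extends to every $\tau$ by Proposition \ref{basic}(ii).

It remains to compare the function spaces. Let $g_j:=2^{js}\varphi_j*f$ and $b_Q:=\sup_Q|A_Qg_{j_Q}|$.
By \cite[Lemma 3.17]{bhyy},
$$
\|f\|_{\dot F^{s,\tau}_{p,q}(\mathbb A,\varphi)}\sim\nr{b_Q\one_Q}.
$$
That lemma is stated for $A_p$ weights. Its proof uses the weight only through the estimate
$\|A_QA_R^{-1}\|\lesssim\omega_Q(x_R)^\Delta$ for $\ell(Q)=\ell(R)$ and some $\Delta$, which holds for every doubling weight.
Choose $y_Q\in Q$ with $|A_Qg_{j_Q}(y_Q)|\geq b_Q/2$. By \eqref{mult} and Proposition \ref{PP},
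$$
\cN(g)\le\nr{b_Q\gamma_Q}\lesssim\nr{b_Q\one_Q}\lesssim\left\|\{g_{j_Q}(y_Q)\}_Q\right\|_W\le\cN^*(g)\lesssim\cN(g).
$$
Since $\cN(g)=\|f\|_{\dot F^{s,\tau}_{p,q}(W,\varphi)}$, the two function spaces coincide.
\end{proof}

In the Besov case, \eqref{mult} holds for every weight. The last paragraph of the proof therefore also gives
$\dot B^{s,\tau}_{p,q}(W,\varphi)=\dot B^{s,\tau}_{p,q}(\mathbb A,\varphi)$ for all $W\in\AD_p$.

\begin{corollary}\label{allq}
Let $p\in(0,\infty)$ and let $W$ be a matrix weight. The $\varphi$-transform characterization and the norm equivalences
$$
\dot a^{s,\tau}_{p,q}(W)=\dot a^{s,\tau}_{p,q}(\mathbb A),\qquad
\dot A^{s,\tau}_{p,q}(W,\varphi)=\dot A^{s,\tau}_{p,q}(\mathbb A,\varphi)
$$
hold for all $s$, $\tau$, $q$, and both $A\in\{B,F\}$ if and only if $W$ satisfies \eqref{ADp} and \eqref{Cinf}.
This class contains $A_{p,\infty}$, and the inclusion is strict when $m\geq2$.
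\end{corollary}

\begin{proof}
Necessity is the case $q=\infty$ of Theorem \ref{aver}. Conversely, let $W\in\AD_p\cap C_{p,\infty}$.
Lemmas \ref{upper} and \ref{Ainfty} with $q=\infty$ give $W\in A_{p,\infty}^{\mathrm{sc}}$.
Let $p<q<\infty$, and let $\{a_Q\}$ be as in the definition of $C_{p,q}$. By H\"older's inequality,
$$
\fint_P\Big(\sum_{Q\subset P}a_Q^q\gamma_Q^q\Big)^{\frac pq}
\le\Big(\fint_P\sup_{Q\subset P}\gamma_Q^p\Big)^{1-\frac pq}
\Big(\fint_P\sum_{Q\subset P}a_Q^q\gamma_Q^p\Big)^{\frac pq}
\lesssim\Big(\frac1{|P|}\sum_{Q\subset P}a_Q^q|Q|\Big)^{\frac pq}\le1 .
$$
So $W\in C_{p,q}$, and Theorem \ref{aver} applies to every $q\neq p$.
The Besov case, which includes $q=p$, follows from Corollary \ref{onecube} and the observation above.

Weights in $A_{p,\infty}$ satisfy \eqref{ADp} by Proposition \ref{basic}(iv), and \eqref{Cinf} by \cite[Corollary 5.7]{bhyyA}.
The weight of Theorem \ref{examples}(i) satisfies both conditions and is not in $A_{p,\infty}$.
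\end{proof}

\end{document}
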